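\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\spec}{sp}
\newcommand{\E}{\mathbb E}
\newcommand{\ii}{\mathrm i}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
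\newcommand{\cV}{\mathcal V}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\fr}{\mathrm f}
\newcommand{\out}{\mathrm{out}}

\title{Alignment and Out-of-Sample Correlation of Sample Canonical Directions
in High-Dimensional CCA without a Spiked Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the first-order behavior of individual sample canonical directions
when the dimensions may be proportional to the sample size and the
cross-covariance has arbitrary rank. The data may be non-Gaussian, and no gap or
regularity condition is placed on the population spectrum. The results cover
classical canonical correlation analysis and its ridge version, for which the
dimensions may exceed the sample size. They hold simultaneously for all sample
pairs whose canonical correlation is bounded away from zero, whether it is an
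outlier, at an edge or in the bulk. We prove that the covariance matrix of each
fitted pair on new data equals an explicit function of the training data, up to
a polynomially small error. This gives a uniformly consistent estimator of
out-of-sample canonical correlations without sample splitting. We also find how
each sample direction is distributed over the population directions. The known
alignment formula of the spiked model is a special case. An example shows that
the phase transition of that model can disappear when weak correlations are
numerous. The proof establishes a quadratic inequality for a free operator model
and transfers it to the data by a spectral inclusion theorem.
\end{abstract}

\section{Introduction}

Canonical correlation analysis (CCA) \cite{Hot} describes the dependence between
centered random vectors $\bx\in\mathbb R^p$ and $\by\in\mathbb R^q$ by pairs of
weight vectors. When $p$ and $q$ are comparable to the sample size $n$, the
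fitted weights are inaccurate and the fitted correlations are inflated. A user
then needs to know how a fitted direction is related to the population
directions, and what correlation a fitted pair will have on new data
\cite{Helmer}.

Pu, Zhang and Hu \cite{PZH} answer the first question for a Gaussian population
with finitely many nonzero canonical correlations. In that model almost all
directions are exactly uncorrelated, and only outlying sample correlations carry
directional information. Here we answer both questions with no restriction on
the number of nonzero population correlations.

Let $(\bx_t,\by_t)$, $1\le t\le n$, be independent copies of $(\bx,\by)$, where
$p\ge q\ge1$. Put $N=p+q$ and
\[
\Sigma=\begin{pmatrix}\Sigma_{xx}&\Sigma_{xy}\\ \Sigma_{yx}&\Sigma_{yy}\end{pmatrix}
=\operatorname{Cov}\binom{\bx}{\by},\qquad
S=\begin{pmatrix}S_{xx}&S_{xy}\\ S_{yx}&S_{yy}\end{pmatrix}
=\frac1n\sum_{t=1}^n\binom{\bx_t}{\by_t}\binom{\bx_t}{\by_t}^{\!\top}.
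\]
The population squared canonical correlations $r_1\ge\dots\ge r_p\ge0$ are the
eigenvalues of $\Sigma_{xx}^{-1}\Sigma_{xy}\Sigma_{yy}^{-1}\Sigma_{yx}$. The
population directions $u_1,\dots,u_p$ are corresponding eigenvectors,
orthonormal with respect to $\Sigma_{xx}$.

Fix a deterministic positive semidefinite penalty $P=\diag(P_1,P_2)$. Classical
CCA is the case $P=0$, and ridge CCA takes $P_1$ and $P_2$ to be multiples of
the identity. The sample canonical correlations $\rho_1\ge\dots\ge\rho_q\ge0$
and the sample directions solve
\begin{equation}\label{eq:cca}
S_{xy}b_i=\rho_i(S_{xx}+P_1)a_i,\qquad S_{yx}a_i=\rho_i(S_{yy}+P_2)b_i .
\end{equation}
Here $a_1,\dots,a_p$ are orthonormal with respect to $S_{xx}+P_1$, and
$b_1,\dots,b_q$ with respect to $S_{yy}+P_2$. For $i>q$ we set $\rho_i=0$ and
$b_i=0$. Write $l_i=\rho_i^2$ and $v_i=\binom{a_i}{b_i}$. The in-sample and
out-of-sample covariance matrices of the $i$-th pair are
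\[
\widehat C_i=\begin{pmatrix}a_i^\top S_{xx}a_i&\rho_i\\ \rho_i&b_i^\top S_{yy}b_i\end{pmatrix},
\qquad
C_i=\begin{pmatrix}a_i^\top\Sigma_{xx}a_i&a_i^\top\Sigma_{xy}b_i\\
a_i^\top\Sigma_{xy}b_i&b_i^\top\Sigma_{yy}b_i\end{pmatrix}.
\]
Only the first of these is observed. Throughout, $\delta>0$ is an arbitrarily
small constant.

\begin{assumption}[On the population]\label{as1}
We have $\binom{\bx}{\by}=A\xi$ for a deterministic real $N\times m$ matrix $A$,
with $m\le n/\delta$. The coordinates of $\xi$ are independent, with mean zero
and variance one, and their moments of each fixed order are bounded uniformly.
The matrices $\Sigma_{xx}$ and $\Sigma_{yy}$ are invertible, and
$r_1\le1-\delta$.
\end{assumption}

\begin{assumption}[On the dimensions and the penalty]\label{as2}
With $\Sigma_0=\diag(\Sigma_{xx},\Sigma_{yy})$, we have
$0\preceq P\preceq\delta^{-1}\Sigma_0$, and at least one of the following holds:
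\[
\text{(a)}\quad p+q\le(1-\delta)n;\qquad\qquad\text{(b)}\quad P\succeq\delta\Sigma_0 .
\]
\end{assumption}

\begin{remark}\label{rem:white}
The quantities $r_j$, $\rho_i$, $\widehat C_i$, $C_i$ and
$u_j^\top\Sigma_{xx}a_i$ are unchanged by invertible linear transformations of
$\bx$ and of $\by$, provided $P$ is transformed like $\Sigma_0$. We therefore
assume from now on, without loss of generality, that $\Sigma_{xx}=I_p$ and
$\Sigma_{yy}=I_q$. Then $(\delta/2)I\preceq\Sigma\preceq2I$. With
$\nu_i=a_i/\|a_i\|$, the number $\langle u_j,\nu_i\rangle^2$ is the squared
alignment studied in \cite{PZH}. In the original coordinates it is the squared
correlation between $u_j^\top\bx$ and $a_i^\top\bx$ for a new observation.
\end{remark}

\subsection{Previous related theoretical results}

Write $c_1=p/n$, $c_2=q/n$, $\beta_1=1-c_1$ and $\beta_2=1-c_2$. For independent
Gaussian blocks and $P=0$, the $l_i$ follow Wachter's law \cite{Wachter} on
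$[d_-,d_+]$, where $d_\pm=(\sqrt{c_1\beta_2}\pm\sqrt{c_2\beta_1})^2$. Bao, Hu,
Pan and Zhou \cite{BHPZ} showed that, at finite rank, a population value $r$
above $r_c=\sqrt{c_1c_2/(\beta_1\beta_2)}$ creates an outlier at
\begin{equation}\label{eq:outlier}
l=(c_1+\beta_1r)(c_2+\beta_2r)/r .
\end{equation}
Ma and Yang \cite{MY} treated non-Gaussian data. For the directions, Pu, Zhang
and Hu \cite[Theorem 2.1]{PZH} proved that a simple Gaussian spike $r_i>r_c$
satisfies
\begin{equation}\label{eq:PZH}
\langle u_i,\nu_i\rangle^2\xrightarrow{p}\frac1{1+d(r_i)},\qquad
d(r)=\frac{c_1(1-r)(c_2+\beta_2r)}{\beta_1\beta_2r^2-c_1c_2},
\end{equation}
and that the limit is zero if $r_i<r_c$. They also obtained a central limit
theorem and plug-in estimators.

Bykhovskaya and Gorin \cite{BG} computed the in-sample angles between estimated
and true canonical variates. They allow correlated noise and use the Stieltjes
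transform of the sample correlations, as we do, but their formulas concern
finitely many signals that produce outliers. For full-rank populations, the
limiting eigenvalue distribution is accessible through noncentral Fisher
matrices \cite{ZBH}. Recent work also treats optimal algorithms in rank-one
two-view models \cite{DHL} and independence tests based on ridge CCA \cite{Li}.
We know of no earlier description of the non-outlying sample directions when the
rank is proportional to $n$.

For other ensembles more is known. Ledoit and P\'ech\'e \cite{LP} found the
overlaps between sample and population principal components, averaged over a
positive fraction of the spectrum. A related result for cross-covariance
matrices is in \cite{BBP}. Statements about individual bulk eigenvectors, known
as quantum unique ergodicity or eigenstate thermalization, were proved for
Wigner matrices in \cite{BY,CES} and for sample covariance matrices in
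\cite{LinPan}. Those proofs use local laws close to the eigenvalue spacing, and
\cite{LinPan} assumes regularity of the limiting spectrum.

\subsection{Contributions and Overview of Results}

First, we show that $C_i\approx\Psi_i^{-1}\widehat C_i(\Psi_i^{-1})^*$, where
$\Psi_i$ is a complex $2\times2$ matrix computed from the fitted pairs (Theorem
\ref{th1}). This is an analogue, for a single eigenvector, of generalized
cross-validation \cite{GHW}. It is uniform over the population and over $i$.

Second, we prove an equipartition law for each sample pair (Theorem \ref{th2}).
For classical CCA it shows that $\langle u_j,\nu_i\rangle^2$ has, as a function
of $r_j$, an explicit Cauchy-type profile centered at a complex number
$\omega_i$ computed from the sample correlations (Theorem \ref{th3}).

Third, we draw two consequences. Formula \eqref{eq:PZH} extends to non-Gaussian
data and rank $o(n)$, with repeated and critical spikes allowed (Corollary
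\ref{cor1}). At full rank, correlations that all lie below $r_c$ can give every
sample pair with $l_i\ge\delta$ a positive out-of-sample correlation (Corollary
\ref{cor2}).

The proof uses no local law at fine scales. Sample pairs are null vectors of a
matrix $\cL$ that is affine in the data. An inequality
$Q\preceq\varepsilon I+2\eta^{-2}\cL^2$ bounds the quadratic form $Q$ on all
null vectors at once. Being a statement about a spectrum, it follows from its
free counterpart by the theorem of Brailovskaya and van Handel \cite{BvH}, which
builds on \cite{HT,BBvH}. These tools were applied to outlier eigenvectors in
\cite{BCSvH}. Our main step is the free inequality, with constants that do not
depend on the shape of the spectrum. It starts from a Fock space factorization
in the style of Haagerup \cite{Haa} and Lehner \cite{Leh}.

The results are of first order, so they do not contain the central limit theorem
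of \cite{PZH}. The exponents in the error bounds are small and are not claimed
to be optimal.

\subsection{Organization and notation}

Section \ref{sec:main} states the theorems, and Section \ref{sec:est} the
estimators. Section \ref{sec:proof} deduces the theorems from several lemmas,
which are proved in Sections \ref{sec:lem} and \ref{sec:rigid}. Section
\ref{sec:cor} proves the remaining statements.

Constants $c,C>0$, including those implicit in $O(\cdot)$, depend only on
$\delta$ and the moment bounds, and $n$ is large. An event holds \emph{with high
probability} (w.h.p.) if for each $k$ it fails with probability at most $n^{-k}$
for large $n$, uniformly over the models considered. Matrix errors are in
operator norm, and $\|\cdot\|_F$ is the Frobenius norm. We write $H\asymp a$ for
$caI\preceq H\preceq CaI$, and put $\im H=(H-H^*)/2\ii$ and
$H^{-*}=(H^{-1})^*$. Inner products are linear in the second argument. If $B$ is
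$2\times2$ and $H$ is partitioned like $\Sigma$, then $B\circ H$ is obtained by
multiplying each block of $H$ by the corresponding entry of $B$.

\section{Main Results}\label{sec:main}

Let $\eta\in[n^{-1/9},\eta_0]$ be a deterministic bandwidth, where $\eta_0>0$ is
a sufficiently small constant. For $\im z>0$ define
\begin{equation}\label{eq:Theta}
J(z)=\begin{pmatrix}-z&1\\1&-z\end{pmatrix},\qquad
\Theta(z)=\frac1n\sum_{j=1}^p\frac1{l_j-z^2}
\begin{pmatrix}z\,a_j^\top S_{xx}a_j&l_j\\ l_j&z\,b_j^\top S_{yy}b_j\end{pmatrix},
\end{equation}
and
\[
\Psi(z)=I_2-\Theta(z)J(z),\qquad T(z)=J(z)\Psi(z),\qquad
z_i=\rho_i+\ii\eta,\qquad\Psi_i=\Psi(z_i).
\]
All these quantities are computed from the data, in any coordinates.

\begin{theorem}[Out-of-sample covariance]\label{th1}
Under Assumptions \ref{as1} and \ref{as2}, w.h.p., for all $i$ with
$l_i\ge\delta$, we have $C_i\asymp1$, $\|\Psi_i\|+\|\Psi_i^{-1}\|\le C$, and
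\[
C_i=\Psi_i^{-1}\widehat C_i\Psi_i^{-*}+O(\eta^{1/7}).
\]
\end{theorem}

The choice $\eta=n^{-1/9}$ gives the error $O(n^{-1/63})$. The next theorem
describes the direction itself. After multiplication by an explicit matrix, its
quadratic forms agree with the expected quadratic forms of a noise vector.

\begin{theorem}[Equipartition]\label{th2}
Under Assumptions \ref{as1} and \ref{as2}, let $H$ be a deterministic complex
$N\times N$ matrix with $\|H\|\le1$. Put
\[
h_i=\bigl(T(z_i)\circ\Sigma-z_iP\bigr)v_i,\qquad Y_i=J(\rho_i)\widehat C_iJ(\rho_i).
\]
Then w.h.p., for all $i$ with $l_i\ge\delta$,
\[
h_i^*Hh_i=\frac1n\tr\bigl(H(Y_i\circ\Sigma)\bigr)+O(\eta^{1/7}).
\]
\end{theorem}

For classical CCA the formulas depend on one complex number per pair. Set
\begin{equation}\label{eq:kappa}
\kappa(z)=\frac{1-c_1-c_2}{1-z^2}+\frac1n\sum_{j=1}^q\frac{l_j}{l_j-z^2},\qquad
\kappa_i=\kappa(z_i),\qquad
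\omega_i=\frac{(\kappa_i-\beta_1)(\kappa_i-\beta_2)}{l_i\kappa_i^2}.
\end{equation}
Let $\Omega_i$ be the real symmetric $2\times2$ matrix with entries
\[
[\Omega_i]_{aa}=\beta_a^2+\frac{1-l_i}{l_i}|\kappa_i-\beta_a|^2\quad(a=1,2),\qquad
[\Omega_i]_{12}=\frac{\beta_1\beta_2-(1-l_i)|\kappa_i|^2}{\sqrt{l_i}},
\]
and let
\[
w_i(r)=\frac{(1-l_ir)|\kappa_i-\beta_2|^2+l_ir\beta_2^2}{l_i(1-l_i)|\kappa_i|^4}.
\]

\begin{theorem}[Alignment law]\label{th3}
Let $P=0$ and let Assumptions \ref{as1} and \ref{as2}(a) hold. Fix numbers
$f_1,\dots,f_p\in[-1,1]$ and a $1$-Lipschitz function $f:\mathbb R\to[-1,1]$.
Then w.h.p., for all $i$ with $l_i\ge\delta$, we have $c\le|\kappa_i|\le C$ and
\begin{align}
C_i^{-1}&=\Omega_i+O(\eta^{1/7}),\label{eq:A}\\
\sum_{j=1}^p(1-r_j)\langle u_j,a_i\rangle^2&=\frac{\beta_2}{(1-l_i)|\kappa_i|^2}+O(\eta^{1/7}),\label{eq:B}\\
\sum_{j=1}^pf_j|r_j-\omega_i|^2\langle u_j,a_i\rangle^2&=\frac1n\sum_{j=1}^pf_jw_i(r_j)+O(\eta^{1/7}).\label{eq:C}
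\end{align}
Moreover, with $x_i=\re\omega_i$,
\begin{equation}\label{eq:D}
\sum_{j=1}^pf(r_j)\langle u_j,a_i\rangle^2=f(x_i)[\Omega_i^{-1}]_{11}
+\frac1n\sum_{j=1}^p\frac{(f(r_j)-f(x_i))\,w_i(r_j)}{|r_j-\omega_i|^2+\eta^{1/7}}+O(\eta^{1/14}).
\end{equation}
\end{theorem}

\begin{remark}
Division by $\|a_i\|^2\approx[\Omega_i^{-1}]_{11}$ gives the corresponding
statements for $\nu_i$. By \eqref{eq:C}, a population direction with $r_j$ away
from $\omega_i$ receives the weight $w_i(r_j)/(n|r_j-\omega_i|^2)$, on average
over $j$. The remaining weight lies on directions with $r_j$ close to
$\omega_i$. There is no averaging over the sample index $i$.
\end{remark}

\begin{corollary}[Few correlations]\label{cor1}
In the setting of Theorem \ref{th3}, suppose that $c_1,c_2$ converge to positive
limits, denoted here by the same letters, and that $n^{-1}\sum_jr_j\to0$. If
$l_i>d_+$, let $\hat r_i>r_c$ solve \eqref{eq:outlier} with $l=l_i$, and put
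$\pi_i=1/(1+d(\hat r_i))$. Otherwise put $\pi_i=\hat r_i=0$. Then for every
Lipschitz $f$, uniformly over $i$ with $l_i\ge\max(\delta,d_-)$,
\[
\sum_{j=1}^pf(r_j)\langle u_j,\nu_i\rangle^2=\pi_if(\hat r_i)+(1-\pi_i)f(0)+o_p(1).
\]
\end{corollary}

Together with the eigenvalue limits of \cite{BHPZ}, this contains both parts of
\cite[Theorem 2.1]{PZH}. For the next statement, define the out-of-sample
correlation
\[
\rho_i^{\out}=[C_i]_{12}\big/\sqrt{[C_i]_{11}[C_i]_{22}} .
\]

\begin{corollary}[Many weak correlations]\label{cor2}
In the setting of Theorem \ref{th3}, let $p=q$, $p/n\to\alpha\in(0,1/2)$ and
$r_1=\dots=r_p=r$, where $r\in(0,\alpha)$ is fixed. Then, uniformly over $i$
with $l_i\ge\delta$, the correlation $\rho_i^{\out}$ differs by $o_p(1)$ from
the unique positive root $x$ of
\begin{equation}\label{eq:cubic}
x\bigl(\alpha-r+(1-\alpha)x^2\bigr)=\rho_i\bigl(r(1-\alpha)-(1-\alpha r)x^2\bigr).
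\end{equation}
\end{corollary}

In this example $r<\alpha<r_c$, so every population correlation is below the
threshold of the spiked model.

\section{Estimation of the Out-of-Sample Correlation and the Alignment}\label{sec:est}

A summary of the alignment of $\nu_i$ that is meaningful at every rank is
\[
\mu_i=\sum_{j=1}^pr_j\langle u_j,\nu_i\rangle^2 .
\]
It is the fraction of the population variance of $a_i^\top\bx$ explained
linearly by $\by$. Both $\rho_i^{\out}$ and $\mu_i$ can be estimated without
estimating the $r_j$:
\begin{enumerate}
\item Solve \eqref{eq:cca} and form $\Psi_i$ from \eqref{eq:Theta}.
\item Let $\widetilde C_i$ be the entrywise real part of
$\Psi_i^{-1}\widehat C_i\Psi_i^{-*}$.
\item Put $\hat\rho_i^{\out}=[\widetilde C_i]_{12}/([\widetilde C_i]_{11}[\widetilde C_i]_{22})^{1/2}$.
\item If $P=0$, also put
\[
\hat\mu_i=1-\frac{\beta_2\det\Omega_i}{(1-l_i)|\kappa_i|^2[\Omega_i]_{22}} .
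\]
\end{enumerate}

\begin{proposition}\label{pro}
Under Assumptions \ref{as1} and \ref{as2}, w.h.p.,
$\hat\rho_i^{\out}=\rho_i^{\out}+O(\eta^{1/7})$ for all $i$ with $l_i\ge\delta$.
If $P=0$, then also $\hat\mu_i=\mu_i+O(\eta^{1/7})$ and
\begin{equation}\label{eq:shrink}
\rho_i^{\out}=\frac{\sqrt{l_i}\,\bigl((1-l_i)|\kappa_i|^2-\beta_1\beta_2\bigr)}
{\prod_{a=1}^2\bigl(l_i\beta_a^2+(1-l_i)|\kappa_i-\beta_a|^2\bigr)^{1/2}}+O(\eta^{1/7}).
\end{equation}
\end{proposition}

The proof is given in Section \ref{sec:cor}.

\begin{remark}
For $q=1$ we have $\kappa_1=\beta_1/(1-l_1)+O(\eta)$, and the square of
\eqref{eq:shrink} becomes $(l_1-c_1)^2/(l_1(1-2c_1)+c_1^2)$. This is the
large-sample form of Browne's cross-validity formula for multiple regression
\cite{Browne}.
\end{remark}

\begin{remark}
By a union bound, Proposition \ref{pro} holds simultaneously for polynomially
many deterministic penalties satisfying Assumption \ref{as2}. Among those with
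$l_1\ge\delta$, the penalty that maximizes $\hat\rho_1^{\out}$ therefore attains
the best out-of-sample correlation up to $O(\eta^{1/7})$.
\end{remark}

\section{Proof of Main Theorems}\label{sec:proof}

\subsection{Linearization and the Free Model}

Let $Z_t=n^{-1/2}\diag(\bx_t,\by_t)$, an $N\times2$ matrix, and let
$\bZ=(Z_1,\dots,Z_n)$. A $2\times2$ matrix $B$ acts on $\mathbb C^{2n}$ as
$\diag(B,\dots,B)$, so that $\bZ B\bZ^\top=B\circ S$. For a deterministic
$N\times N$ matrix $H$ put $\Phi(H)=\E Z_t^\top HZ_t$. This defines a linear map,
which we also apply to random matrices. Note that
$B\circ\Sigma=n\E Z_tBZ_t^\top$. Both maps are bounded, commute with adjoints
and preserve the semidefinite order. Also $I_2\circ\Sigma=I_N$ and
\begin{equation}\label{eq:dual}
\tr\bigl(B\Phi(H)\bigr)=\frac1n\tr\bigl(H(B\circ\Sigma)\bigr).
\end{equation}
For $0\le\rho<1$ define
\[
\cL(\rho)=\begin{pmatrix}-\rho P&\bZ\\ \bZ^\top&-J(\rho)^{-1}\end{pmatrix},\qquad
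\psi_i=\binom{v_i}{J(\rho_i)\bZ^\top v_i}.
\]
Equation \eqref{eq:cca} says that $\cL(\rho_i)\psi_i=0$. We denote the two
blocks of a vector $\psi$ by $\psi^{(1)}$ and $\psi^{(2)}$. For every $B$,
\begin{equation}\label{eq:gram}
\langle\psi_i^{(1)},(B\circ\Sigma)\psi_i^{(1)}\rangle=\tr(BC_i),\qquad
\langle\psi_i^{(2)},B\psi_i^{(2)}\rangle=\tr(BY_i).
\end{equation}

Let $\xi_{kt}$ be the $k$-th coordinate of the $t$-th copy of $\xi$. Let
$\ell_{kt}$ be the creation operators on the full Fock space over
$\mathbb C^{mn}$. They are isometries with mutually orthogonal ranges, and the
operators $\ell_{kt}+\ell_{kt}^*$ form a free semicircular family. The
\emph{free model} of a matrix $X=A_0+\sum\xi_{kt}A_{kt}$ is
\[
X^\fr=A_0\otimes1+\sum A_{kt}\otimes(\ell_{kt}+\ell_{kt}^*).
\]
We omit $\otimes1$ from the notation. Write $\bZ=\sum\xi_{kt}E_{kt}$, and set
\[
V_1=\sum E_{kt}\otimes\ell_{kt},\qquad V_2=\sum E_{kt}^\top\otimes\ell_{kt},\qquad
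\cV=\begin{pmatrix}0&V_1\\V_2&0\end{pmatrix}.
\]
Then $\cL^\fr(\rho)=-\diag(\rho P,J(\rho)^{-1})+\cV+\cV^*$. Call a matrix of the
form $\cO=\diag(H,B)$ a \emph{block observable}. The orthogonality of the ranges
gives
\begin{equation}\label{eq:S}
\cV^*\cO\cV=\cS[\cO]:=\diag\bigl(B\circ\Sigma,\Phi(H)\bigr).
\end{equation}
In particular $\|\cV\|\le C$. By \eqref{eq:dual},
$\tr(\cO\cS[\cO'])=\tr(\cS[\cO]\cO')$ for block observables, the trace being
over $\mathbb C^{N+2n}$.

\subsection{Technical Lemmas}

We use the following result of Brailovskaya and van Handel
\cite[Theorem 2.16]{BvH}. Let $X=A_0+\sum\xi_{kt}A_{kt}$ be a Hermitian
$d\times d$ matrix, with independent $\xi_{kt}$ of mean zero and variance one.
Suppose that $\|\sum A_{kt}^2\|\le\sigma^2$, that the covariance matrix of the
entries of $X$ has norm at most $v^2$, and that $\|\xi_{kt}A_{kt}\|\le R$ almost
surely. Then for $x\ge0$, with probability at least $1-2de^{-x}$, every point of
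$\spec X$ is within distance
\begin{equation}\label{eq:BvH}
C\bigl(v^{1/2}\sigma^{1/2}(\log d)^{3/4}+vx^{1/2}+R^{1/3}\sigma^{2/3}x^{2/3}+Rx\bigr)
\end{equation}
of $\spec X^\fr$, where $C$ is universal. (We have bounded their parameter
$\sigma_*$ by $v$.)

\begin{lemma}[Spectral inclusion]\label{lem:incl}
Let $X=A_0+\sum\xi_{kt}A_{kt}$ be Hermitian of dimension $O(n)$, with real
$A_{kt}$. Assume that $\|\sum A_{kt}^2\|\le C$ and that
$\|\sum x_{kt}A_{kt}\|_F^2\le Cn^{-1}\sum x_{kt}^2$ for all real $x_{kt}$. Then
w.h.p. $\spec X\subset\spec X^\fr+[-n^{-1/7},n^{-1/7}]$.
\end{lemma}

\begin{lemma}[A priori bounds]\label{lem:apriori}
W.h.p. $S+P\asymp1$, and the same holds after deleting any one observation.
Under Assumption \ref{as2}(a), also $S\asymp1$. Consequently $\|a_i\|$,
$\|b_i\|$ and $C_i$ are $\asymp1$ for $i\le q$, and $\rho_1\le1-c_*$ for a
constant $c_*>0$.
\end{lemma}

From now on $\rho$ ranges over $\mathcal I=[\sqrt\delta,1-c_*]$ and
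$z=\rho+\ii\eta$. We take $c_*$ small enough that $\mathcal I$ has positive
length. The matrices $J(z)^{\pm1}$ are bounded, and $\im J(z)^{-1}\asymp\eta$.

\begin{lemma}[Transfer]\label{lem:transfer}
Let $\rho\in\mathcal I$ and $\eta^{1/7}\le\varepsilon\le1/8$. Let $Q$ be a
deterministic Hermitian matrix with $\|Q\|\le1$. Suppose that
$\langle\psi,Q\psi\rangle\le\varepsilon$ for every unit vector $\psi$ of the
free model with $\|\cL^\fr(\rho)\psi\|\le\eta$. Then w.h.p.
$Q\preceq3\varepsilon I+2\eta^{-2}\cL(\rho)^2$.
\end{lemma}

\begin{definition}\label{def}
Fix a large constant $C_0$. Let $\rho\in\mathcal I$, let $T$ be a complex
symmetric $2\times2$ matrix, and put $\Lambda=-\im T$ and $\gamma=\|\Lambda\|$.
The pair $(\rho,T)$ is \emph{admissible} if
\[
\|T\|+\|T^{-1}\|\le C_0,\qquad\Lambda\succeq(\gamma/C_0)I,\qquad\gamma\ge\eta/C_0,
\]
and if $\Pi=(T\circ\Sigma-zP)^{-1}$ satisfies
\begin{equation}\label{eq:dyson}
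\|T^{-1}-J(z)^{-1}-\Phi(\Pi)\|\le C_0n^{-9/20}\eta^{-3}.
\end{equation}
For such a pair we write $\cM=\diag(\Pi,-T)$.
\end{definition}

Since $\eta\ge n^{-1/9}$, the right side of \eqref{eq:dyson} is $o(\eta)$.

\begin{lemma}[Approximate Dyson equation]\label{lem:dyson}
For $C_0$ large enough, w.h.p., the pair $(\rho,T(\rho+\ii\eta))$ is admissible
for all $\rho\in\mathcal I$.
\end{lemma}

\begin{lemma}[Free equipartition]\label{lem:free}
Let $(\rho,T)$ be admissible and let $\cO$ be a block observable with
$\|\cO\|\le1$. Every unit vector $\psi$ with $\|\cL^\fr(\rho)\psi\|\le\eta$
satisfies
\[
\bigl|\langle\psi,(\cM^{-*}\cO\cM^{-1}-\cS[\cO])\psi\rangle\bigr|\le C\eta^{1/7}.
\]
\end{lemma}

\subsection{Proofs of Main Results}

\begin{proof}[Proof of Theorems \ref{th1} and \ref{th2}]
Fix a Hermitian block observable $\cO$ of norm at most one, and put
$Q(\rho,T)=\cM^{-*}\cO\cM^{-1}-\cS[\cO]$. The admissible pairs form a bounded
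deterministic set. Since $\cM^{-1}=\diag(T\circ\Sigma-zP,-T^{-1})$, the function
$Q$ is bounded and $C$-Lipschitz on this set. The map $\rho\mapsto\cL(\rho)$ is
also $C$-Lipschitz.

Choose an $n^{-1}$-net of polynomial size inside the admissible set. At each of
its points apply Lemmas \ref{lem:free} and \ref{lem:transfer} to a constant
multiple of $\pm Q$. W.h.p., at all points of the net and for all
$\psi\in\mathbb C^{N+2n}$,
\[
|\langle\psi,Q(\rho,T)\psi\rangle|\le C\eta^{1/7}\|\psi\|^2+C\eta^{-2}\|\cL(\rho)\psi\|^2 .
\]
Let $l_i\ge\delta$. By Lemmas \ref{lem:apriori} and \ref{lem:dyson}, the pair
$(\rho_i,T(z_i))$ is admissible and $\|\psi_i\|\le C$. At the nearest point of
the net, $\|\cL(\rho)\psi_i\|\le C/n$. Hence
\begin{equation}\label{eq:master}
\langle\psi_i,Q(\rho_i,T(z_i))\psi_i\rangle=O(\eta^{1/7}).
\end{equation}
By linearity this extends to non-Hermitian $\cO$.

Take $\cO=\diag(0,B)$, with $B$ in a basis of the $2\times2$ matrices. By
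\eqref{eq:gram}, equation \eqref{eq:master} becomes
\begin{equation}\label{eq:TYT}
C_i=T(z_i)^{-1}Y_iT(z_i)^{-*}+O(\eta^{1/7}).
\end{equation}
The matrices $T(z_i)^{\pm1}$ are bounded, and
$T(z_i)^{-1}J(\rho_i)=\Psi_i^{-1}+O(\eta)$. This proves Theorem \ref{th1}. For
$\cO=\diag(H,0)$, equation \eqref{eq:master} reads
$h_i^*Hh_i=\tr(\Phi(H)Y_i)+O(\eta^{1/7})$. By \eqref{eq:dual}, this is Theorem
\ref{th2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
Put $D=\diag(\beta_1,\beta_2)$,
$U(z)=\bigl(\begin{smallmatrix}1&-z\\-z&1\end{smallmatrix}\bigr)$ and
$s(z)=n^{-1}\sum_jl_j/(l_j-z^2)$. When $P=0$, we have
$z\Theta(z)=s(z)U(-z)-(I-D)$. With $J=J(z)$, direct multiplication gives
\begin{gather*}
zJ=(1-z^2)I-U(z),\qquad JU(-z)J=(1-z^2)U(z),\\
J(I-D)J=(c_1+c_2)U(z)-(1-z^2)(I-D).
\end{gather*}
Therefore
\begin{equation}\label{eq:Tkappa}
T(z)=\frac{1-z^2}{z}\bigl(D-\kappa(z)U(z)\bigr).
\end{equation}
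Drop the index $i$ and write $U=U(\rho)$. Since $T_{12}=(1-z^2)\kappa$, the
number $\kappa$ is bounded. So $T=\rho^{-1}(1-l)(D-\kappa U)+O(\eta)$. Also
$Y=(1-l)U$. With $g=((D-\kappa U)\circ\Sigma)v$, equation \eqref{eq:TYT} and
Theorem \ref{th2} give
\begin{align}
(D-\kappa U)\,C_i\,(D-\kappa U)^*&=\frac l{1-l}\,U+O(\eta^{1/7}),\label{eq:cl1}\\
g^*Hg&=\frac l{1-l}\,\frac1n\tr\bigl(H(U\circ\Sigma)\bigr)+O(\eta^{1/7}).\label{eq:cl2}
\end{align}
Expanding the product shows that
\begin{equation}\label{eq:Omega}
\Omega=\frac{1-l}{l}(D-\kappa U)^*U^{-1}(D-\kappa U).
\end{equation}
Inverting \eqref{eq:cl1} therefore proves \eqref{eq:A}.

The $(2,2)$ entry of \eqref{eq:cl1} says that the population second moment of
$\kappa\rho\,a^\top\bx+(\beta_2-\kappa)b^\top\by$ is $l/(1-l)+O(\eta^{1/7})$.
Equation \eqref{eq:cl2} with $H=\diag(0,I_q)$ says that
\[
\|\kappa\rho\,\Sigma_{yx}a+(\beta_2-\kappa)b\|^2=c_2l/(1-l)+O(\eta^{1/7}).
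\]
Subtracting, we get
$|\kappa|^2(\|a\|^2-\|\Sigma_{yx}a\|^2)=\beta_2/(1-l)+O(\eta^{1/7})$. This
proves $|\kappa|\ge c$ and \eqref{eq:B}.

Let $\cR=\Sigma_{xy}\Sigma_{yx}=\sum_jr_ju_ju_j^\top$, and let
$L=\bigl((\beta_2-\kappa)I_p,\,-\kappa\rho\Sigma_{xy}\bigr)$. Then
\[
Lg=l\kappa^2(\omega I-\cR)a,\qquad
L(U\circ\Sigma)L^*=|\kappa-\beta_2|^2(I-l\cR)+l\beta_2^2\cR .
\]
The matrix $H=L^*(\sum_jf_ju_ju_j^\top)L$ is a combination of four deterministic
matrices with bounded coefficients. So \eqref{eq:cl2} applies to it, and gives
\eqref{eq:C}.

Finally, let $\varepsilon=\eta^{1/14}$ and
$k(r)=(f(r)-f(\re\omega))/(|r-\omega|^2+\varepsilon^2)$. Then
\[
|k(r)|\le1/\varepsilon,\qquad
\bigl|f(r)-f(\re\omega)-k(r)|r-\omega|^2\bigr|\le\varepsilon .
\]
The number $\omega$ is bounded. A union bound over an $n^{-1}$-net of its
possible values lets us use \eqref{eq:C} with $f_j=\varepsilon k(r_j)$. Together
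with \eqref{eq:A}, this proves \eqref{eq:D}.
\end{proof}

\section{Proofs of Technical Lemmas}\label{sec:lem}

\begin{proof}[Proof of Lemma \ref{lem:incl}]
Truncate each $\xi_{kt}$ at $n^{1/100}$, then recenter and rescale it. By the
moment bounds, w.h.p. no variable changes by more than $n^{-10}$, so $X$ changes
by $o(n^{-1})$. Apply \eqref{eq:BvH} to the modified matrix with $\sigma=C$,
$v=Cn^{-1/2}$, $R=Cn^{-49/100}$ and $x=\log^2n$. The resulting distance is
$o(n^{-1/7})$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:apriori}]
Let $\Xi=n^{-1/2}\Sigma^{-1/2}A(\xi_{kt})_{k,t}$, so that
$\Xi\Xi^\top=\Sigma^{-1/2}S\Sigma^{-1/2}$. Split $(\Xi^\fr)^*$ into its creation
and annihilation parts. The first is an isometry and the second has norm
$\sqrt{N/n}$. Hence $\Xi^\fr$ is bounded, and under (a) we have
$\Xi^\fr(\Xi^\fr)^*\succeq(1-\sqrt{1-\delta})^2I$. The free model of
$\bigl(\begin{smallmatrix}0&\Xi\\ \Xi^\top&-I\end{smallmatrix}\bigr)$ is thus
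bounded, and under (a) it has a bounded inverse. By Lemma \ref{lem:incl}, the
same holds w.h.p. for the matrix itself. The upper left block of its inverse is
$(\Xi\Xi^\top)^{-1}$. So $\|S\|\le C$, and $S\asymp1$ under (a). Under (b) the
lower bound on $S+P$ comes from $P$. Deleting an observation only multiplies the
isometry by $\sqrt{1-1/n}$.

The normalization of $a_i,b_i$ now gives $\|a_i\|,\|b_i\|\asymp1$, and
$\Sigma\asymp1$ gives $C_i\asymp1$. The quadratic form of $S+P$ at
$\binom{a_1}{-b_1}$ equals $2(1-\rho_1)$, which is therefore bounded below.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:transfer}]
The hypothesis and $\|Q\|\le1$ imply
$Q-\eta^{-2}(\cL^\fr)^2\preceq\varepsilon I$. For $t\in[3\varepsilon,1]$ let
\[
X_t=\begin{pmatrix}Q-tI&\cL/\eta\\ \cL/\eta&I/2\end{pmatrix}.
\]
If $|x|\le\varepsilon$, then $0<1/2-x\le1$, and the Schur complement of the
lower right block of $X_t^\fr-xI$ is
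\[
Q-(t+x)I-\frac{(\cL^\fr)^2}{\eta^2(1/2-x)}\preceq-\varepsilon I .
\]
So $\spec X_t^\fr$ avoids $[-\varepsilon,\varepsilon]$. The matrix $\eta X_t$
satisfies the hypotheses of Lemma \ref{lem:incl}, because $\|A\|^2\le2$ and
$\|\cS[I]\|\le C$. Moreover $\eta\varepsilon\ge n^{-8/63}\gg n^{-1/7}$. Hence,
w.h.p., $\spec X_t$ avoids $[-\varepsilon/2,\varepsilon/2]$ for all $t$ in an
$n^{-1}$-net. Then $X_t$ is invertible for every $t\in[3\varepsilon,1]$.
Equivalently, $Q-2\eta^{-2}\cL^2$ has no eigenvalue in $[3\varepsilon,1]$. It
has none above $1$ either.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:dyson}]
Work on the event of Lemma \ref{lem:apriori}, and write $J=J(z)$ and $T=T(z)$.
Let $G=(J\circ S-zP)^{-1}$, and let $G_t$ be the same matrix with observation
$t$ deleted. Their norms are at most $C/\eta$, since the imaginary parts of
their inverses are at most $-c\eta I$. With $v_j^\pm=\binom{a_j}{\pm b_j}$,
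equation \eqref{eq:cca} gives
\begin{equation}\label{eq:spectral}
G=\frac12\sum_{j\le p}\sum_\pm\frac{v_j^\pm(v_j^\pm)^\top}{\pm\rho_j-z},\qquad
\frac1n\sum_tZ_t^\top GZ_t=\frac1{2n}\sum_{j,\pm}\frac{\widehat C_j^\pm}{\pm\rho_j-z}=\Theta(z).
\end{equation}
Here $\widehat C_j^\pm$ is $\widehat C_j$ with its off-diagonal entries
multiplied by $\pm1$.

\medskip\noindent\textbf{Step 1: Leaving one observation out.}
Let $T_t=(J^{-1}+Z_t^\top G_tZ_t)^{-1}$. Then $\|T_t\|\le C/\eta$, and the
Woodbury identity gives
\begin{equation}\label{eq:wood}
GZ_tJ=G_tZ_tT_t,\qquad J-JZ_t^\top GZ_tJ=T_t,\qquad T=\frac1n\sum_tT_t .
\end{equation}
For deterministic $M$ and $k\ge2$ we have
$\E|\xi^\top M\xi-\tr M|^k\le C_k\|M\|_F^k$ \cite[Lemma B.26]{BS}. The matrix
$G_t$ is independent of $Z_t$, and $G-G_t$ has rank at most two. So for
deterministic $H$, w.h.p.,
\begin{equation}\label{eq:qf}
\max_t\|Z_t^\top HG_tZ_t-\Phi(HG)\|\le Cn^{-9/20}\eta^{-1}\|H\| .
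\end{equation}
Let $\mathsf I_1,\mathsf I_2$ be the projections of $\mathbb C^N$ onto its two
blocks. We use \eqref{eq:qf} for $H=I$ and for
$H=(B\circ\Sigma-zP)^{-1}\mathsf I_b\Sigma\mathsf I_a$, where $\|B\|\le C/\eta$
and $-\im B\succeq c\eta I$. For the latter family we replace $\|H\|$ by its
bound $C/\eta$. All quantities are Lipschitz in $(\rho,B)$ with constants
polynomial in $n$. By a net argument, the estimates therefore hold for all
$(\rho,B)$ simultaneously.

Put $B_0=J^{-1}+\Phi(G)$, so that $\|B_0^{-1}\|\le C/\eta$. By \eqref{eq:qf},
$T_t^{-1}-B_0=O(n^{-9/20}\eta^{-1})$, which is $o(\eta)$. Hence
$T_t=B_0^{-1}-B_0^{-1}\Delta_tB_0^{-1}$ with
$\Delta_t=O(n^{-9/20}\eta^{-1})$. Averaging over $t$ and inverting, we obtain
\begin{equation}\label{eq:Tinv}
T^{-1}=J^{-1}+\Phi(G)+O(n^{-9/20}\eta^{-1}).
\end{equation}

\medskip\noindent\textbf{Step 2: Imaginary parts.}
Let
\[
\gamma_0=\eta+\frac1n\sum_{j:\,\rho_j\ge\sqrt\delta/2}\frac\eta{|\rho_j-z|^2}.
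\]
In $\Phi(\im G)$, the terms of \eqref{eq:spectral} with the minus sign or with
$\rho_j<\sqrt\delta/2$ are positive semidefinite and sum to $O(\eta)$. For the
others, $n\Phi(v_jv_j^\top)=C_j\asymp1$. Thus \eqref{eq:Tinv} gives
$\im T^{-1}\asymp\gamma_0$.

Next insert $J(z)=J(\pm\rho_j)+(\pm\rho_j-z)I$ into each term of
$T=J-J\Theta J$. This gives
\begin{equation}\label{eq:Lambda}
\Lambda=\eta\Bigl(I-\frac1{2n}\sum_{j,\pm}\widehat C_j^\pm\Bigr)
+\frac1{2n}\sum_{j,\pm}\frac{\eta\,J(\pm\rho_j)\widehat C_j^\pm J(\pm\rho_j)}{|\pm\rho_j-z|^2}.
\end{equation}
The matrix $(2n)^{-1}\sum\widehat C_j^\pm$ is diagonal. Its entries are
$n^{-1}\tr S_{xx}(S_{xx}+P_1)^{-1}$ and the analogous quantity for $\by$. They
are at most $1-\delta$ under (a). Under (b) they are at most
$\|S\|/(\|S\|+\delta)$, because $S$ has rank at most $n$. So the first term of
\eqref{eq:Lambda} is $\asymp\eta$, and
$c\eta I\preceq\Lambda\preceq C\gamma_0I$.

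If $\rho_j\ge\sqrt\delta/2$, the diagonal entries of $Y_j$ are at least $c$.
Under (a) this holds because $\widehat C_j\asymp1$. Under (b), note that they
are the squared norms of the two $n$-dimensional components of
$J(\rho_j)\bZ^\top v_j$. The bounded matrix $\bZ$ maps these components to
$\rho_jP_1a_j$ and $\rho_jP_2b_j$, which have norms at least $c$. It follows
that $\Lambda_{11},\Lambda_{22}\ge c\gamma_0$. By the Schur product theorem,
\begin{equation}\label{eq:LS}
\Lambda\circ\Sigma\succeq(\delta/2)\,\Lambda\circ I\succeq c\gamma_0I .
\end{equation}
Also, $T^*(\im T^{-1})T=\Lambda\preceq C\gamma_0I$ gives $\|T\|\le C$.

\medskip\noindent\textbf{Step 3: The equation.}
By \eqref{eq:wood}, $I=\sum_tG_tZ_tT_tZ_t^\top-zGP$. Multiply by
$H=\Pi\mathsf I_b\Sigma\mathsf I_a$ and take the trace. Using \eqref{eq:qf},
$\|T_t\|\le C/\eta$, $T=n^{-1}\sum T_t$ and \eqref{eq:dual}, we find
\[
\frac1n\tr H=\frac1n\tr\bigl(HG(T\circ\Sigma-zP)\bigr)+O(n^{-9/20}\eta^{-3}).
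\]
The two normalized traces are $\Phi(\Pi)_{ab}$ and $\Phi(G)_{ab}$. With
\eqref{eq:Tinv}, this proves \eqref{eq:dyson}.

By \eqref{eq:LS},
$\im\Pi=\Pi(\Lambda\circ\Sigma+\eta P)\Pi^*\succeq c\gamma_0\Pi\Pi^*$. By
\eqref{eq:dyson}, $\Phi(\im\Pi)\preceq C\gamma_0I$. Hence
$n^{-1}\|\Pi\|_F^2=\tr\Phi(\Pi\Pi^*)\le C$. The Cauchy--Schwarz inequality gives
$\|\Phi(\Pi)\|\le C$, so $\|T^{-1}\|\le C$. Finally,
$\Lambda=T^*(\im T^{-1})T\asymp\gamma_0$, and $\gamma_0\ge\eta$. All conditions
of Definition \ref{def} hold.
\end{proof}

To prove Lemma \ref{lem:free} we need a statement about $2\times2$ matrices,
whose proof is in Section \ref{sec:rigid}. For an admissible pair, write
$T_+=T$ and $T_-=T^*$, and define $\Pi_\pm$ and $\cM_\pm$ likewise. Put
$K=\Lambda/\gamma$ and $\theta=(\eta/\gamma)^{1/2}$. For signs $\sigma,\tau$ let
\[
\mathcal T_{\sigma\tau}(X)=T_\sigma\,\Phi\bigl(\Pi_\sigma(X\circ\Sigma)\Pi_\tau^*\bigr)\,T_\tau^* .
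\]

\begin{lemma}\label{lem:rigid}
Let $(\rho,T)$ be admissible with $\gamma>\eta^{1/7}$. Suppose that
$X\in\mathbb C^{2\times2}$ satisfies $X=O(1)$ and
$X=\mathcal T_{\sigma\tau}(X)+O(\theta)$. Then $X=gK+O(\theta/\gamma^2)$ for a
scalar $g=O(1)$. If $\sigma\ne\tau$, one can take $g=0$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:free}]
\textbf{Step 1: Factorization.}
Let $\Gamma=-\im\cM^{-1}=\diag(\Lambda\circ\Sigma+\eta P,\ \im T^{-1})$.
Admissibility gives $\Gamma\asymp\gamma$, $\gamma\le C$ and
$\|\cM^{-1}\|\le C$. By \eqref{eq:dyson},
\begin{equation}\label{eq:MDE}
\cM^{-1}+\cS[\cM]=-\diag\bigl(zP,\ J(z)^{-1}+o(\eta)\bigr).
\end{equation}
Let $\cE$ be minus the imaginary part of this matrix. Then
$0\preceq\cE\preceq C\eta I$, and the second block of $\cE$ is $\asymp\eta$. For
both signs, $\cM_\sigma^*\Gamma\cM_\sigma=\im\cM$. So \eqref{eq:S} and
\eqref{eq:MDE} give
\begin{equation}\label{eq:ward}
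\cV^*\cM_\sigma^*\Gamma\cM_\sigma\cV=\cS[\im\cM]=\Gamma-\cE .
\end{equation}
Since $\Gamma\asymp\gamma$, it follows that
\begin{equation}\label{eq:MV}
\|\cM_\sigma\cV\|\le C,\qquad n^{-1}\|\Pi\|_F^2=\tr\Phi(\Pi^*\Pi)\le C .
\end{equation}
Equations \eqref{eq:S} and \eqref{eq:MDE} also give
\begin{equation}\label{eq:factor}
(I+\cV^*\cM_\sigma^*)(\cM_\sigma^{-*}+\cV)
=\cM_\sigma^{-*}+\cS[\cM_\sigma^*]+\cV+\cV^*=\cL^\fr(\rho)+O(\eta).
\end{equation}

\medskip\noindent\textbf{Step 2: An energy identity.}
Define $\phi_\sigma=\Gamma^{-1}(\cM_\sigma^{-*}+\cV)\psi$. Since
$\cM^{-*}-\cM^{-1}=2\ii\Gamma$,
\begin{equation}\label{eq:split}
\phi_+-\phi_-=2\ii\psi .
\end{equation}
By \eqref{eq:factor}, the vector
$e_\sigma=(I+\cV^*\cM_\sigma^*)\Gamma\phi_\sigma$ has norm $O(\eta)$. Let
$\chi_\sigma=\phi_\sigma+\cM_\sigma\cV\phi_\sigma$. Expanding and using
\eqref{eq:ward},
\begin{align*}
\langle\chi_\sigma,\Gamma\chi_\sigma\rangle
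&=\langle\phi_\sigma,\Gamma\phi_\sigma\rangle
+2\re\langle e_\sigma-\Gamma\phi_\sigma,\phi_\sigma\rangle
+\langle\phi_\sigma,(\Gamma-\cE)\phi_\sigma\rangle\\
&=2\re\langle e_\sigma,\phi_\sigma\rangle-\langle\phi_\sigma,\cE\phi_\sigma\rangle .
\end{align*}
Therefore
\[
\gamma\|\chi_\sigma\|^2+\eta\|\phi_\sigma^{(2)}\|^2\le C\eta\|\phi_\sigma\| .
\]
We have $\phi_\sigma^{(1)}=\chi_\sigma^{(1)}-\Pi_\sigma V_1\phi_\sigma^{(2)}$,
and $\|\Pi_\sigma V_1\|\le C$ by \eqref{eq:MV}. As $\gamma\ge c\eta$, we obtain
$\|\phi_\sigma\|\le C\|\phi_\sigma\|^{1/2}$. Thus
\begin{equation}\label{eq:waves}
\|\phi_\sigma\|\le C,\qquad
\phi_\sigma^{(1)}=-\Pi_\sigma V_1\phi_\sigma^{(2)}+O(\theta),\qquad
\phi_\sigma^{(2)}=T_\sigma V_2\phi_\sigma^{(1)}+O(\theta).
\end{equation}

\medskip\noindent\textbf{Step 3: The case $\gamma\le\eta^{1/7}$.}
Here $\cM^{-1}\psi=-\cV\psi+\Gamma\phi_-=-\cV\psi+O(\eta^{1/7})$. The lemma
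follows from \eqref{eq:S}.

\medskip\noindent\textbf{Step 4: The case $\gamma>\eta^{1/7}$.}
Define bounded $2\times2$ matrices $X_{\sigma\tau}$ by requiring
$\langle\phi_\tau^{(2)},B\phi_\sigma^{(2)}\rangle=\tr(BX_{\sigma\tau})$ for all
$B$. For bounded $H$, equations \eqref{eq:waves}, \eqref{eq:S} and
\eqref{eq:dual} give
\begin{equation}\label{eq:first}
\langle\phi_\tau^{(1)},H\phi_\sigma^{(1)}\rangle
=\frac1n\tr\bigl(H\,\Pi_\sigma(X_{\sigma\tau}\circ\Sigma)\Pi_\tau^*\bigr)+O(\theta).
\end{equation}
By the last relation in \eqref{eq:waves}, for bounded $B$ the number
$\tr(BX_{\sigma\tau})$ is within $O(\theta)$ of the left side of
\eqref{eq:first} with $H=(T_\tau^*BT_\sigma)\circ\Sigma$. Using \eqref{eq:dual}
again, we get
$X_{\sigma\tau}=\mathcal T_{\sigma\tau}(X_{\sigma\tau})+O(\theta)$. Now
$\theta/\gamma^2=\eta^{1/2}\gamma^{-5/2}\le\eta^{1/7}$, so Lemma
\ref{lem:rigid} yields
\[
X_{\sigma\sigma}=g_\sigma K+O(\eta^{1/7}),\qquad X_{+-},X_{-+}=O(\eta^{1/7}).
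\]
For both signs,
$\gamma\Pi_\sigma(K\circ\Sigma)\Pi_\sigma^*=\im\Pi-\eta\Pi_\sigma P\Pi_\sigma^*$.
Also $\im\cM=\diag(\im\Pi,\gamma K)$. Combining \eqref{eq:split},
\eqref{eq:first} and \eqref{eq:MV}, we find for every bounded block observable
$\cO'$ that
\[
\langle\psi,\cO'\psi\rangle=\frac{g_++g_-}{4n\gamma}\tr(\cO'\im\cM)+O(\eta^{1/7}).
\]
Take $\cO'=\cM^{-*}\cO\cM^{-1}-\cS[\cO]$. By \eqref{eq:ward} and the symmetry of
$\cS$,
\[
\tr(\cO'\im\cM)=\tr(\cO\Gamma)-\tr\bigl(\cO(\Gamma-\cE)\bigr)=\tr(\cO\cE)=O(n\eta).
\]
Since $\eta/\gamma\le\eta^{6/7}$, the lemma follows.
\end{proof}

\section{Proof of Lemma \ref{lem:rigid}}\label{sec:rigid}

We use a quantitative form of the standard argument that relates fixed points of
a completely positive map to intertwiners of its Kraus operators. From the
preceding proof we use only \eqref{eq:MV}, which was obtained before Lemma
\ref{lem:rigid} was invoked. Note that $\theta\le\eta^{3/7}$ is small.

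\medskip\noindent\textbf{Step 1: An approximate intertwining relation.}
Let $\zeta,\zeta'$ be independent copies of $Z_1$, and put
\[
L_\sigma=T_\sigma\zeta^\top\Pi_\sigma,\qquad W_\sigma=\sqrt n\,L_\sigma\zeta',\qquad
K'=\gamma^{-1}\im T^{-1}.
\]
Then $\mathcal T_{\sigma\tau}(X)=\E W_\sigma XW_\tau^*$. The matrices $K$ and
$K'$ are real symmetric and $\asymp1$. For both signs,
$T_\sigma K'T_\sigma^*=K$. By \eqref{eq:dyson} and \eqref{eq:MV}, also
$\Phi(\Pi_\sigma(K\circ\Sigma)\Pi_\sigma^*)=K'+O(\theta^2)$. Hence
\begin{equation}\label{eq:unital}
\E W_\sigma KW_\sigma^*=K+O(\theta^2),\qquad\E W_\sigma^*K'W_\sigma=K'+O(\theta^2).
\end{equation}
In particular, each column of $W_\sigma$ has second moment $\asymp1$.

If $\sigma=\tau$, subtract a bounded multiple of $K$ from $X$ so that
$\tr(XK^{-1})=0$. By \eqref{eq:unital}, this preserves the hypothesis. In both
cases put $M=XK^{-1}$ and $\varepsilon=(\theta\|M\|)^{1/2}$. It suffices to
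prove
\begin{equation}\label{eq:goal}
\|M\|\le C\varepsilon/\gamma,
\end{equation}
since this implies $\|M\|\le C\theta/\gamma^2$.

Expand $\E\|K'^{1/2}(W_\sigma M-MW_\tau)K^{1/2}\|_F^2$. By \eqref{eq:unital},
each of the two squared terms equals $\tr(K'MKM^*)+O(\theta^2\|M\|^2)$. The
cross term is
\[
-2\re\tr\bigl(K'\mathcal T_{\sigma\tau}(X)M^*\bigr)=-2\tr(K'MKM^*)+O(\theta\|M\|).
\]
Therefore
\begin{equation}\label{eq:inter}
\E\|W_\sigma M-MW_\tau\|_F^2\le C\varepsilon^2 .
\end{equation}

\medskip\noindent\textbf{Step 2: $M$ is nearly diagonal.}
Write $\zeta'=n^{-1/2}\diag(\bx',\by')$ and condition on $\zeta$. The first
column of $W_\pm$ is linear in $\bx'$, and the second is linear in $\by'$. So
the second column of $W_\sigma M-MW_\tau$ is $M_{12}$ times the first column of
$W_\sigma$, plus a linear function of $\by'$. Since $r_1\le1-\delta$, for all
complex vectors $a,b$ we have
$\E|a^\top\bx'+b^\top\by'|^2\ge\delta\,\E|a^\top\bx'|^2$. Thus \eqref{eq:inter}
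gives $M_{12}=O(\varepsilon)$. In the same way $M_{21}=O(\varepsilon)$.
Consequently \eqref{eq:inter} remains true with $M$ replaced by its diagonal
part $M_0=\diag(m_1,m_2)$.

\medskip\noindent\textbf{Step 3: A relation between $2\times2$ matrices.}
Let $\widetilde M_0=\diag(m_1I_p,m_2I_q)$. Then
$\zeta'M_0=\widetilde M_0\zeta'$ and $\widetilde M_0\zeta=\zeta M_0$. Since
$n\E\zeta'\zeta'^\top=I$, integrating out $\zeta'$ gives
\[
\E\|L_\sigma\widetilde M_0-M_0L_\tau\|_F^2\le C\varepsilon^2 .
\]
Multiply the matrix inside the norm by $\zeta$ on the right, take expectations,
and use the Cauchy--Schwarz inequality with $\E\|\zeta\|_F^2\le C$. By
\eqref{eq:dyson},
\[
\E L_\sigma\zeta=T_\sigma\Phi(\Pi_\sigma)=I-F_\sigma+O(\eta),\qquad
F_\sigma:=T_\sigma J(\rho)^{-1}.
\]
As $\eta\|M\|\le C\varepsilon$, we obtain
\begin{equation}\label{eq:FM}
F_\sigma M_0-M_0F_\tau=O(\varepsilon).
\end{equation}
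Because $T$ is symmetric, $F_-$ is the entrywise conjugate of $F_+$. The
entrywise imaginary part of $F_+$ is
\begin{equation}\label{eq:ImF}
-\gamma KJ(\rho)^{-1}=-\frac\gamma{1-\rho^2}
\begin{pmatrix}\rho K_{11}+K_{12}&K_{11}+\rho K_{12}\\
K_{22}+\rho K_{12}&\rho K_{22}+K_{12}\end{pmatrix}.
\end{equation}
Since $K\asymp1$, we have $K_{11}+K_{22}+2\rho K_{12}\ge c$. So one off-diagonal
entry of \eqref{eq:ImF} has modulus at least $c\gamma$.

\medskip\noindent\textbf{Step 4: Conclusion.}
If $\sigma=\tau$, the off-diagonal entries of \eqref{eq:FM} give
$\gamma|m_1-m_2|\le C\varepsilon$. As $m_1+m_2=0$, this proves \eqref{eq:goal}.

Let $\sigma\ne\tau$. Suppose first that
$|K_{12}|\le\frac\rho2\min(K_{11},K_{22})$. Since $\rho\ge\sqrt\delta$, both
diagonal entries of \eqref{eq:ImF} have modulus at least $c\gamma$. The diagonal
entries of \eqref{eq:FM} then give \eqref{eq:goal}.

Otherwise $|K_{12}|\ge c$. The matrix $X^*$ satisfies the hypothesis of the
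lemma with $\sigma$ and $\tau$ exchanged. By Step 2, $X^*K^{-1}$ is within
$O(\varepsilon)$ of a diagonal matrix. Hence
\[
M_0K=X+O(\varepsilon)=KM_1+O(\varepsilon)
\]
for some diagonal $M_1$. The diagonal entries give $M_1=M_0+O(\varepsilon)$, and
the $(1,2)$ entry then gives $m_1-m_2=O(\varepsilon)$. So \eqref{eq:FM} becomes
$m_1(F_+-F_-)=O(\varepsilon)$. Since $\|F_+-F_-\|\ge c\gamma$, we again obtain
\eqref{eq:goal}.\qed

\section{Proofs of Proposition \ref{pro} and Corollaries \ref{cor1} and \ref{cor2}}\label{sec:cor}

\begin{proof}[Proof of Proposition \ref{pro}]
The correlation is a Lipschitz function of a $2\times2$ covariance matrix whose
eigenvalues lie in $[c,C]$. So the first claim follows from Theorem \ref{th1}.
By \eqref{eq:A},
$\rho_i^{\out}=-[\Omega_i]_{12}/([\Omega_i]_{11}[\Omega_i]_{22})^{1/2}+O(\eta^{1/7})$,
which is \eqref{eq:shrink}. For $\hat\mu_i$, divide \eqref{eq:B} by
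$\|a_i\|^2=[\Omega_i]_{22}/\det\Omega_i+O(\eta^{1/7})$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
First fix $\eta$. We have
$|\Phi(\Pi)_{12}|\le\|\Pi\|\,n^{-1}\sum_j\sqrt{r_j}\to0$. By Lemma
\ref{lem:dyson} and the Borel--Cantelli lemma, almost surely
$[T(z)^{-1}]_{12}\to1/(1-z^2)$ for all $z\in\mathcal I+\ii\eta$. By
\eqref{eq:Tkappa}, with $l=z^2$, this means that
\begin{equation}\label{eq:quad}
(1-l)\kappa^2-(\beta_1+\beta_2-l)\kappa+\beta_1\beta_2\to0 .
\end{equation}
As functions of $l$, the functions $\kappa$ form a normal family on
$\mathbb C\setminus[0,1]$ and are uniformly $O(1/|l|)$ at infinity. By the
identity theorem, every subsequential limit is the root of this quadratic that
vanishes at infinity, namely
\[
\kappa_0(l)=\frac{\beta_1+\beta_2-l+\sqrt{(l-d_-)(l-d_+)}}{2(1-l)},
\]
where the square root is asymptotic to $l$. This function extends continuously
from the upper half-plane to $(0,1)$. Letting $\eta\to0$ slowly enough, we get
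$\kappa_i=\kappa_0(l_i)+o_p(1)$, uniformly over $l_i\ge\delta$.

Evaluate the formulas at $\kappa=\kappa_0(l)$. By \eqref{eq:quad},
$\det(D-\kappa U)=-l\kappa$. Hence $\omega=1-1/\kappa$ and, by \eqref{eq:Omega},
$\det\Omega=(1-l)|\kappa|^2$. Proposition \ref{pro} gives
$\mu_i=1-\beta_2/\Omega_{22}+o_p(1)$.

If $d_-\le l\le d_+$, the roots of the quadratic are conjugate. So
$(1-l)|\kappa|^2=\beta_1\beta_2$ and $2(1-l)\re\kappa=\beta_1+\beta_2-l$, which
give $\Omega_{22}=\beta_2$. Thus $\mu_i=o_p(1)$, and the claim follows because
$f$ is Lipschitz.

If $l>d_+$, then $\omega=\hat r_i=:r$ and $\kappa=1/(1-r)$. Using
\eqref{eq:outlier} and $1-l=(1-r)(\beta_1\beta_2r-c_1c_2)/r$, we compute
\[
\Omega_{22}=\frac{c_1(1-2c_2)+\beta_2(1-2c_1)r}{(c_1+\beta_1r)(1-r)},\qquad
1-\frac{\beta_2}{\Omega_{22}}
=\frac{\beta_1\beta_2r^2-c_1c_2}{c_1(1-2c_2)+\beta_2(1-2c_1)r}=\frac r{1+d(r)} .
\]
So the claim holds for affine $f$. Equation \eqref{eq:C} with $f_j=r_j$ gives
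$\sum_jr_j(r_j-r)^2\langle u_j,\nu_i\rangle^2=o_p(1)$. Since $r\ge r_c$, a
Lipschitz $f$ differs at $r_j$ from its affine interpolant through $0$ and $r$
by $O(r_j|r_j-r|)$. The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Take $\eta=n^{-1/9}$ and $s=\sqrt r$, and rotate $\by$ so that
$\Sigma_{xy}=sI$. Drop the index $i$ and put
\[
V=\|a\|^2,\qquad e=a^\top b/V,\qquad
\varphi(u)=\frac{1-l}{l}\cdot\frac{|1-\alpha-\kappa u|^2}{u}.
\]
All equalities below hold up to a uniform $o_p(1)$. By \eqref{eq:A},
$\|b\|^2=V$, so $\rho^{\out}=se$. Evaluate \eqref{eq:cl1} on $(1,\pm1)^\top$,
and apply \eqref{eq:cl2} to the projections onto $\{(y,\pm y):y\in\mathbb C^p\}$.
This gives
\[
V(1\pm se)\,\varphi(1\mp\rho)=1,\qquad V(1\pm e)\,\varphi(1\mp s\rho)=\alpha .
\]
In particular, $|e|$ is bounded away from $1$. The function
$\varphi(u)-(1-l)(1-\alpha)^2/(lu)$ is affine in $u$, and
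$1\mp s\rho=\frac{1\pm s}2(1-\rho)+\frac{1\mp s}2(1+\rho)$. Eliminating
$\varphi$, we find
\[
\frac{1\mp re}{1-re^2}-\frac\alpha{1\pm e}=\frac{(1-\alpha)^2(1-r)V}{1\mp s\rho}.
\]
The sum of the two right sides is bounded below by a positive constant, and
their difference is $s\rho$ times their sum. Hence
\[
e\bigl(\alpha-r+r(1-\alpha)e^2\bigr)=s\rho\bigl(1-\alpha-(1-\alpha r)e^2\bigr),
\]
with the right side bounded below by a positive constant. As $r<\alpha$, this
forces $e>0$. Multiplying by $s$ gives \eqref{eq:cubic} for $x=se$. On $x\ge0$,
the difference of the two sides of \eqref{eq:cubic} is negative at $0$ and has
derivative at least $\alpha-r$. So the positive root is unique, and
$\rho^{\out}$ is within $o_p(1)$ of it.
\end{proof}

\end{document}
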